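\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sM}{\mathsf M}
\newcommand{\cD}{\mathcal D}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Hanlon's conjecture for partitions of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
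\maketitle

\begin{abstract}
Hanlon conjectured in 1988 that the power sum expansion of a Jack polynomial is obtained from the Young symmetrizer by attaching a power of the parameter $\alpha$ to each term. This paper proves the conjecture for all partitions of Frobenius rank at most two, that is, for all diagrams containing no $3\times3$ square. The conjecture is first restated as an inequality between coefficients. A product of Dunkl operators then adds a row to a Jack polynomial by means of a Schur complement. Using it twice, we reduce the inequality to a comparison among forty-eight explicit generating series.
\end{abstract}

\section{Introduction}

Let $R_\lambda$ and $C_\lambda$ be the groups of permutations of the cells of a Young diagram $\lambda$ which preserve, respectively, each row and each column. The Young symmetrizer is the signed sum of the products $\sigma\gamma$ with $\sigma\in C_\lambda$ and $\gamma\in R_\lambda$. If each product is replaced by the power sum $p_{\sigma\gamma}$ indexed by its cycle type, one obtains the Jack polynomial $J_\lambda$ at $\alpha=1$. Hanlon \cite{Ha} conjectured that there is a function $f:C_\lambda\times R_\lambda\to\{0,1,2,\dots\}$ such that
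\begin{equation}\label{hanlon}
J_\lambda=\sum_{\sigma\in C_\lambda}\sum_{\gamma\in R_\lambda}\sgn(\sigma)\,\alpha^{f(\sigma,\gamma)}\,p_{\sigma\gamma}
\end{equation}
for all $\alpha$. He proved this for hooks, which are the partitions of Frobenius rank one. This paper proves (\ref{hanlon}) for every partition of rank two,
\[
\lambda=(\lambda_1,\lambda_2,2,\dots,2,1,\dots,1).
\]
The lengths of the two rows and of the two columns are arbitrary. We do not prove the conjecture in higher rank.

Several other expansions of $J_\lambda$ in power sums are known. Haglund and Wilson \cite{HW} derived one from weighted tableaux. F\'eray and \'Sniady \cite{FS2} treated $\alpha=2$ by means of pair partitions. Ben Dali and Do{\l}\k{e}ga \cite{BD} gave a formula for all $\alpha$ in terms of maps which need not be orientable and which may use a cell more than once. The closest work to ours is that of Ben Dali \cite{B}, who stated a non-orientable analogue of (\ref{hanlon}) and proved it for partitions with two columns. The difficulty in (\ref{hanlon}) is that the terms are prescribed in advance, and each may carry only one monomial.

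Section 2 recalls the facts on Jack polynomials that we use and turns (\ref{hanlon}) into an inequality. Section 3 constructs the operator which adds a first row, and shows that the same row can be removed from the Young symmetrizer. Both sections apply to all partitions.

In Section 4 we pass to rank two. The two long columns are encoded by a $2\times2$ matrix, and each side of the inequality is expressed through diagrams drawn on the four cells of the Durfee square. Section 5 compares these diagrams and concludes the proof. The appendix lists three formulae for rank one perturbations of a matrix.

\section{Jack polynomials and Young symmetrizers}

\subsection{Definitions and known results}

We follow the notation of \cite[VI.10]{M}. The conjugate of $\lambda$ is $\lambda'$, the number of cycles of a permutation $\rho$ is $\cyc(\rho)$, and $(u)_r=u(u+1)\cdots(u+r-1)$. The monic Jack polynomial is $P_\lambda=P_\lambda(x;\alpha)$, and
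\begin{equation}\label{hooks}
J_\lambda=c_\lambda P_\lambda,\qquad c_\lambda=\prod_{(i,j)\in\lambda}\bigl(\alpha(\lambda_i-j)+\lambda'_j-i+1\bigr).
\end{equation}
The following results will be used.
\begin{enumerate}
\item The dual Cauchy identity \cite[VI.5 and VI.10]{M}: in $k$ variables $y_j$,
\begin{equation}\label{cauchy}
\Pi:=\prod_i\prod_{j=1}^k(1+x_iy_j)=\sum_{\lambda_1\le k}P_\lambda(x;\alpha)\,P_{\lambda'}(y;1/\alpha).
\end{equation}
\item Young's formula \cite[Eq.\ (1.1)]{Ha}, \cite[Proposition 5]{FS1}:
\begin{equation}\label{young}
J_\lambda\big|_{\alpha=1}=\sum_{\sigma\in C_\lambda}\sum_{\gamma\in R_\lambda}\sgn(\sigma)\,p_{\sigma\gamma}.
\end{equation}
\item The coefficients of $J_\lambda$ in the power sum basis lie in $\mathbb Z[\alpha]$. Indeed, Knop and Sahi \cite[Theorem 1.1]{KS} proved that $J_\lambda$ is a $\mathbb Z[\alpha]$-combination of augmented monomial functions, and these are integer combinations of power sums.
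\item Stanley's formula \cite[Eq.\ (46)]{St}: suppose $\nu'=(n_1,n_2)$. Then only the monomials of type $2^i1^{|\nu|-2i}$ with $0\le i\le n_2$ occur in $J_\nu$, and their coefficient is
\begin{equation}\label{twocol}
\frac{n_2!}{(n_2-i)!}\,(\alpha+n_1-i+1)_i\,(|\nu|-2i)!.
\end{equation}
\end{enumerate}

\subsection{The conjecture as an inequality}

\begin{definition}\rm
For polynomials or formal series with rational coefficients, $F\preceq G$ means that all coefficients of $G-F$ are nonnegative. If the coefficients of $F$ lie in $\Q[\alpha]$, let $|F|$ be obtained by replacing each coefficient $\sum_ja_j\alpha^j$ by $\sum_j|a_j|$.
\end{definition}

One has $|F+G|\preceq|F|+|G|$ and $|FG|\preceq|F||G|$. Symmetric functions are always regarded as polynomials in $p_1,p_2,\dots$. Set
\[
U_\lambda:=\sum_{\sigma\in C_\lambda}\sum_{\gamma\in R_\lambda}p_{\sigma\gamma}.
\]

\begin{lemma}\label{criterion}
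A function $f$ satisfying (\ref{hanlon}) exists if and only if $|J_\lambda|\preceq U_\lambda$.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Conversely, fix a cycle type $\mu$. Let $K^+$ and $K^-$ be the numbers of pairs $(\sigma,\gamma)$ of this type with $\sigma$ even and odd. The coefficient of $p_\mu$ in $J_\lambda$ lies in $\mathbb Z[\alpha]$, so it is a sum of $k^+$ terms $\alpha^j$ and $k^-$ terms $-\alpha^j$, without cancellation.

Equation (\ref{young}) gives $k^+-k^-=K^+-K^-$, and the hypothesis gives $k^++k^-\le K^++K^-$. Hence $K^+-k^+=K^--k^-\ge0$. Assign the $k^+$ positive terms to distinct even pairs and the $k^-$ negative terms to distinct odd pairs. Put $f=0$ on the remaining pairs, whose contributions cancel.
\end{proof}

\section{Adding a row}

\subsection{A product of Dunkl operators}

Let $s_{ij}$ exchange $y_i$ and $y_j$, and let $\partial_{ji}=(y_j-y_i)^{-1}(1-s_{ij})$. The Dunkl operators
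\[
T_j=\frac{\partial}{\partial y_j}+\alpha\sum_{i\ne j}\partial_{ji},\qquad 1\le j\le k,
\]
commute \cite{D}. So do the Cherednik operators for the parameter $1/\alpha$,
\[
\Xi_j=\frac1\alpha\,y_j\frac{\partial}{\partial y_j}+\sum_{i<j}\partial_{ji}\,y_i+\sum_{i>j}y_i\,\partial_{ji}.
\]
A symmetric polynomial in the $\Xi_j$ acts on $P_\kappa(y;1/\alpha)$ by its value at the point $(\kappa_j/\alpha-j+1)_{1\le j\le k}$ \cite[Sections 2 and 3]{KS}. The next lemma is standard (compare \cite{BF}); we include its short proof.

\begin{lemma}\label{capelli}
Let $\kappa$ be a partition with at most $k$ parts. Then $T_1\cdots T_kP_\kappa(y;1/\alpha)$ is zero if $\kappa_k=0$. Otherwise it equals
\[
\prod_{j=1}^k\bigl(\kappa_j+\alpha(k-j)\bigr)\;P_{(\kappa_1-1,\dots,\kappa_k-1)}(y;1/\alpha).
\]
\end{lemma}
\begin{proof}
We let the operators act on Laurent polynomials. Put $\mathbf y=y_1\cdots y_k$ and $B_j=T_jy_j-\alpha\sum_{i<j}s_{ij}$. From $[T_j,y_i]=-\alpha s_{ij}$ for $i\ne j$ we get
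\[
T_j\,y_1\cdots y_j=y_1\cdots y_{j-1}B_j,
\]
and so $T_1\cdots T_k\,\mathbf y=B_1\cdots B_k$. The relations $\partial_{ji}y_j=\partial_{ji}y_i+1+s_{ij}=y_i\partial_{ji}+1$ give $B_j=\alpha\Xi_j+1+\alpha(k-1)$. Since $\mathbf yB_j\mathbf y^{-1}=B_j-1$, it follows that
\[
\mathbf y\,T_1\cdots T_k=\prod_{j=1}^k\bigl(\alpha\Xi_j+\alpha(k-1)\bigr).
\]
The eigenvalue on $P_\kappa$ is $\prod_j(\kappa_j+\alpha(k-j))$, which vanishes when $\kappa_k=0$. When $\kappa_k>0$ one has $P_\kappa=\mathbf yP_{(\kappa_1-1,\dots,\kappa_k-1)}$.
\end{proof}

\subsection{The Schur complement}

Let $X=\operatorname{diag}(x_1,\dots,x_N)$ and let $z=(z_1,\dots,z_N)^T$ be a vector of indeterminates. For a matrix $F$ write $\br F=z^TFz$. Set
\[
p_l=\tr X^l,\qquad m_l=\br{X^l},\qquad Z^\pm=X\pm\frac{Xzz^TX}{m_1},\qquad Z=Z^-.
\]
The trace or bracket of a nonempty word in $X$ and $Xzz^TX$ is a monomial in the $p_l$ and $m_l$, $l\ge1$. Any finite set of these quantities is algebraically independent for large $N$. We therefore treat them as indeterminates and compute in
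\[
\mathcal A=\Q[\alpha][m_1^{\pm1},m_2,m_3,\dots,p_1,p_2,\dots].
\]
An identity which holds for all $N$ holds in $\mathcal A$. For a symmetric function $F$, let $F(Z^\pm)\in\mathcal A$ be obtained by the substitution $p_l\mapsto\tr(Z^\pm)^l$. Expanding into words shows that
\begin{equation}\label{absZ}
|F(Z)|\preceq|F|(Z^+).
\end{equation}

Let $\E$ be the linear functional on polynomials in $z_1^2,\dots,z_N^2$, with coefficients depending on the other variables, given by
\[
\E\Bigl[\prod_iz_i^{2n_i}\Bigr]=\prod_i\ \prod_{0\le j<n_i}(1+j\alpha).
\]
Since $\sum_{\rho\in\Sy_n}\alpha^{n-\cyc(\rho)}=\prod_{j<n}(1+j\alpha)$, for diagonal matrices $F_1,\dots,F_k$ we have
\begin{equation}\label{wick}
\E\bigl[\br{F_1}\cdots\br{F_k}\bigr]=\sum_{\rho\in\Sy_k}\alpha^{k-\cyc(\rho)}\prod_{\text{cycles $I$ of }\rho}\tr\prod_{i\in I}F_i.
\end{equation}

\begin{proposition}\label{addrow}
Let $\nu$ be a partition, $k\ge\nu_1$ and $\lambda=(k,\nu_1,\nu_2,\dots)$. Then $m_1^kJ_\nu(Z)$ is a polynomial in the $p_l$ and $m_l$, and
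\[
J_\lambda=\E\bigl[m_1^kJ_\nu(Z)\bigr].
\]
\end{proposition}
\begin{proof}
Let $\varphi_i(y)=x_i/(1+yx_i)$ and $u_j=\sum_iz_i^2\varphi_i(y_j)$. By (\ref{A1}) in the appendix, $m_1^k\,\Pi(Z)=\Pi\,u_1\cdots u_k$. Together with (\ref{cauchy}) this proves the first assertion. We claim that
\begin{equation}\label{urn}
T_j\cdots T_1\Pi=\Pi\;\E[u_1\cdots u_j],\qquad 0\le j\le k.
\end{equation}
Assume this for $j-1$. The function $\Pi$ is symmetric in $y$, and $\E[u_1\cdots u_{j-1}]$ involves only $y_1,\dots,y_{j-1}$. Moreover
\[
\frac{\varphi_i(y_l)-\varphi_i(y_j)}{y_j-y_l}=\varphi_i(y_l)\varphi_i(y_j).
\]
Thus $T_j$ multiplies $\Pi\,\varphi_{i_1}(y_1)\cdots\varphi_{i_{j-1}}(y_{j-1})$ by $\sum_i(1+\alpha n_i)\varphi_i(y_j)$, where $n_i$ counts the occurrences of $i$ among $i_1,\dots,i_{j-1}$. By the definition of $\E$ this proves (\ref{urn}) for $j$.

Taking $j=k$ gives $\E[m_1^k\Pi(Z)]=T_1\cdots T_k\Pi$. Expand both sides by (\ref{cauchy}), apply Lemma \ref{capelli}, and compare the coefficients of $P_{\nu'}(y;1/\alpha)$. The result is
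\[
\E\bigl[m_1^kP_\nu(Z)\bigr]=\prod_{j=1}^k\bigl(\lambda'_j+\alpha(k-j)\bigr)\,P_\lambda.
\]
By (\ref{hooks}) the product is $c_\lambda/c_\nu$.
\end{proof}

\begin{remark}\rm
Proposition \ref{addrow} is a row analogue of the creation operators of Lapointe and Vinet \cite{LV}. It is also closely related to the integral formula of Okounkov and Olshanski \cite{OO}: for $\alpha>0$, the functional $\E$ is the expectation for independent gamma variables $z_i^2$, and the eigenvalues of $Z$ interlace those of $X$. What we need is the form (\ref{wick}), in which each term carries a single power of $\alpha$.
\end{remark}

\subsection{Cutting the symmetrizer along the first row}

Let $\bar R_\lambda$ be the subgroup of $R_\lambda$ fixing the cells of the first row. We associate a directed graph to $(\sigma,\gamma)\in C_\lambda\times\bar R_\lambda$. Each cell $v$ has two nodes $v^-$ and $v^+$. There is a \emph{column arrow} $v^-\to\sigma(v)^+$ for each cell, and a \emph{row arrow} $v^+\to\gamma(v)^-$ for each cell outside the first row. The components are cycles, together with $\lambda_1$ paths which start and end in the first row.

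Give a cycle with $l$ column arrows the weight $p_l$, and a path with $l$ column arrows the weight $m_l$. In other words, each column arrow carries the matrix $X$, a cycle is evaluated as a trace, and a path as a bracket. Let $\mon(\sigma,\gamma)$ be the product of the weights, and set
\[
\widehat U_\lambda:=\sum_{\sigma\in C_\lambda}\sum_{\gamma\in\bar R_\lambda}\mon(\sigma,\gamma).
\]

\begin{proposition}\label{reduction}
Let $\bar\lambda=(\lambda_2,\lambda_3,\dots)$. If $\bigl|m_1^{\lambda_1}J_{\bar\lambda}(Z)\bigr|\preceq\widehat U_\lambda$, then $|J_\lambda|\preceq U_\lambda$.
\end{proposition}
\begin{proof}
Let $\E_1$ be $\E$ at $\alpha=1$. Choosing a permutation of the first row amounts to joining the ends of the $\lambda_1$ paths to their starting points in an arbitrary way. Hence $U_\lambda=\E_1\widehat U_\lambda$ by (\ref{wick}). The same formula shows that $\E_1$ preserves $\preceq$, and that $|\E F|\preceq\E_1|F|$ for each polynomial $F$ in the $p_l$ and $m_l$. Now apply Proposition \ref{addrow}.
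\end{proof}

\begin{example}\rm
Let $\lambda=(2,2)$. Since $J_{(2)}=p_1^2+\alpha p_2$, we have
\begin{align*}
m_1^2J_{(2)}(Z)&=(m_1p_1-m_2)^2+\alpha\,(m_1^2p_2-2m_1m_3+m_2^2),\\
\widehat U_{(2,2)}&=(m_1p_1+m_2)^2+m_1^2p_2+2m_1m_3+m_2^2.
\end{align*}
Applying $\E$ to the first line and $\E_1$ to the second gives
\begin{align*}
J_{(2,2)}&=p_1^4+2(\alpha-1)p_2p_1^2+(\alpha^2+\alpha+1)p_2^2-4\alpha p_3p_1-\alpha(\alpha-1)p_4,\\
U_{(2,2)}&=p_1^4+4p_2p_1^2+3p_2^2+4p_3p_1+4p_4.
\end{align*}
The inequality of Lemma \ref{criterion} is an equality at four of the five cycle types.
\end{example}

\section{Partitions of rank two}

From now on $\lambda_2\ge2$ and $\lambda_3\le2$. We write
\[
\ell=\lambda_2-2,\qquad \nu=(\lambda_3,\lambda_4,\dots),\qquad n_1=\lambda'_1-2,\qquad n_2=\lambda'_2-2.
\]
Thus $\nu'=(n_1,n_2)$. Besides the first two columns, $\lambda$ has $\ell$ columns of height two and $\lambda_1-\lambda_2$ columns of height one.

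\subsection{The two long columns}

Introduce a matrix of indeterminates
\[
\sY=\begin{pmatrix}y_1&\xi\\ \eta&y_2\end{pmatrix},\qquad s=\xi\eta,\qquad q(x)=\det(1-x\sY)=(1-y_1x)(1-y_2x)-sx^2,
\]
and the series
\[
\Delta=\prod_iq(x_i)=\exp\Bigl(-\sum_{l\ge1}\frac{p_l\tr\sY^l}{l}\Bigr).
\]
The second expression shows that $|\Delta|\preceq\Delta^{-1}$. For a series $F$ in $y_1,y_2,s$, let $F_r$ be the coefficient of $y_1^{n_1-r}y_2^{n_2-r}s^r$, and define
\begin{align*}
L[F]&=n_2!\sum_{r=0}^{n_2}(-1)^{n_1+n_2-r}(\alpha)_r\,(n_1-r)!\,F_r,\\
L^+[F]&=n_2!\sum_{r=0}^{n_2}r!\,(n_1-r)!\,F_r.
\end{align*}
As $|(\alpha)_r|=r!$, one has $|L[F]|\preceq L^+[\,|F|\,]$.

\begin{lemma}\label{columns}
$J_\nu=L[\Delta]$.
\end{lemma}
\begin{proof}
Each $x_i$ occurs in $\Delta$ with exponent at most two, and $\Delta_r$ has degree $|\nu|$. A monomial of type $2^i1^{|\nu|-2i}$ occurs in $\Delta_r$ only if $i\le n_2$, and then its coefficient is $(-1)^{n_1+n_2-r}\binom ir\binom{|\nu|-2i}{n_1-i}$. The Chu--Vandermonde identity gives
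\[
\sum_r\binom ir(\alpha)_r(n_1-r)!=(n_1-i)!\,(\alpha+n_1-i+1)_i.
\]
So the coefficient of this monomial in $L[\Delta]$ is (\ref{twocol}).
\end{proof}

We shall use the matrix of power series
\[
\Phi(x)=x(1-x\sY)^{-1}=\begin{pmatrix}a(x)&\xi\,\delta(x)\\ \eta\,\delta(x)&d(x)\end{pmatrix},
\]
where
\[
a=\frac{x(1-y_2x)}{q(x)},\qquad d=\frac{x(1-y_1x)}{q(x)},\qquad\delta=\frac{x^2}{q(x)}=\det\Phi=ad-s\delta^2.
\]
All its entries have nonnegative coefficients. Inside a trace or a bracket, and when no argument is shown, the symbols $\Phi_{jj'}$, $a$, $d$, $\delta$ denote the diagonal matrices obtained at $x=X$.

Let $y_\pm$ be the eigenvalues of $\sY$ and $\phi_\pm=X(1-y_\pm X)^{-1}$. They will only appear in expressions symmetric in $y_+$ and $y_-$. Let $\sM$ be the $2\times2$ matrix with entries $\br{\Phi_{jj'}}$. It is a power series in $\sY$ with constant term $m_1$, hence invertible, and its eigenvalues are $\br{\phi_\pm}$. Formula (\ref{A1}) gives
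\begin{equation}\label{DeltaZ}
m_1^2\,\Delta(Z)=\Delta\,\br{\phi_+}\br{\phi_-}=\Delta\det\sM.
\end{equation}

\subsection{The second row}

Let $t$ be an indeterminate and $D=(1-tX)^{-1}$. Write $[t^n]$ for the extraction of a coefficient, and put
\[
g_k=\frac1{k!}\sum_{\rho\in\Sy_k}\alpha^{k-\cyc(\rho)}p_\rho,\qquad h_k=|g_k|=\frac1{k!}\sum_{\rho\in\Sy_k}p_\rho.
\]

\begin{lemma}\label{secondrow}
One has
\[
J_{\bar\lambda}=\ell!\sum_{n+k=\ell}\alpha^ng_k\,[t^n]\,L\Bigl[\Delta\Bigl(\det\bigl(\tr\Phi_{jj'}D\bigr)_{j,j'}+\alpha\tr(\delta D^2)\Bigr)\Bigr].
\]
\end{lemma}
\begin{proof}
Proposition \ref{addrow}, Lemma \ref{columns} and (\ref{DeltaZ}) give
\[
J_{\bar\lambda}=L\Bigl[\Delta\;\E\bigl[\br{\phi_+}\br{\phi_-}\br X^\ell\bigr]\Bigr].
\]
Expand by (\ref{wick}) as a sum over the permutations of $\{+,-,1,\dots,\ell\}$. Such a permutation consists of
\begin{itemize}
\item a permutation of $\{+,-\}$;
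\item two sequences of numbers, of total length $n$, inserted after $+$ and after $-$;
\item a permutation of the remaining $k=\ell-n$ numbers.
\end{itemize}
For given lengths there are $\ell!/k!$ choices of the sequences. The identity of $\{+,-\}$ contributes $\alpha^n[t^n]\tr(\phi_+D)\tr(\phi_-D)$, and the transposition contributes $\alpha^{n+1}[t^n]\tr(\phi_+\phi_-D^2)$. Finally $\phi_+\phi_-=\delta$, and $\tr(\phi_\pm D)$ are the eigenvalues of the matrix $(\tr\Phi_{jj'}D)$.
\end{proof}

\subsection{Diagrams on the Durfee square}

Let $\varepsilon$ be a further indeterminate, and consider the symmetric matrix
\[
\cD=D+\varepsilon\,(XDz)(XDz)^T.
\]
By (\ref{A3}), $\cD$ specializes to $(1-tZ^\pm)^{-1}$ at
\begin{equation}\label{eps}
\varepsilon=\varepsilon^\pm:=\frac{\pm t}{m_1\mp t\br{X^2D}},\qquad\text{and}\qquad|\varepsilon^-|=\varepsilon^+.
\end{equation}
Number the cells $(1,1),(1,2),(2,1),(2,2)$ by $1,2,3,4$, and let $\col(i)$ be the column of the cell $i$.

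\begin{definition}\rm
For $w\in\Sy_4$ and a permutation $\rho$ of $\{3,4\}$, consider the graph with arrows
\begin{align*}
i^-&\to w(i)^+\quad\text{carrying }\Phi_{\col(i),\col(w(i))},&&1\le i\le4,\\
i^+&\to\rho(i)^-\quad\text{carrying }\cD,&&i=3,4.
\end{align*}
Let $V(w,\rho)$ be the product of the traces along its cycles and the brackets along its two paths. Let $V_+$ and $V_-$ be the sums of the $V(w,\rho)$ with $w$ even and odd, respectively.
\end{definition}

In each of the forty-eight diagrams $\Phi_{12}$ and $\Phi_{21}$ occur equally often. So $V(w,\rho)$ is a series in $y_1,y_2,s,t,\varepsilon$, and $V(w,\rho)\succeq0$.

\begin{example}\label{terms}\rm
The following values will be needed. Let $w$ be the cycle $(1\,2\,3)$ or its inverse, and $\rho=(3\,4)$. In both cases $V(w,\rho)$ equals
\[
K:=s\,\br\delta\,\br{\delta\cD d\cD a}.
\]
There are four permutations $w$ which exchange the sets $\{1,2\}$ and $\{3,4\}$. Their values are
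\[
\begin{array}{c|c|c|c}
w&\sgn(w)&\rho=\mathrm{id}&\rho=(3\,4)\\ \hline
(1\,3)(2\,4)&+&\br{a\cD a}\br{d\cD d}&\br{a\cD d}^2\\
(1\,4)(2\,3)&+&s^2\br{\delta\cD\delta}^2&s^2\br{\delta\cD\delta}^2\\
(1\,3\,2\,4)&-&C&C\\
(1\,4\,2\,3)&-&C&C
\end{array}
\]
where $C:=s\,\br{a\cD\delta}\br{d\cD\delta}$.
\end{example}

\begin{proposition}\label{count}
One has
\[
\widehat U_\lambda=m_1^{\lambda_1-2}\,\ell!\sum_{n+k=\ell}h_k(Z^+)\,[t^n]\,L^+\Bigl[\Delta^{-1}\,(V_++V_-)\big|_{\varepsilon=\varepsilon^+}\Bigr].
\]
\end{proposition}
\begin{proof}
We build the graph of $(\sigma,\gamma)$ in three steps.

First consider the columns after the second. A column of height one contributes $m_1$. Take a column of height two and follow the arrows entering its second cell. If $\sigma$ fixes both cells, they pass through one matrix $X$, and the first cell forms a path of weight $m_1$. If $\sigma$ exchanges the cells, one path ends and another begins, which inserts $Xzz^TX$. So the column acts in the second row as the matrix $m_1Z^+$. The factors $m_1$ from all these columns give $m_1^{\lambda_1-2}$.

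Next decompose the permutation of the second row as in the proof of Lemma \ref{secondrow}. It induces a permutation $\rho$ of the cells $3,4$. The node $i^+$ is joined to $\rho(i)^-$ through a sequence of columns of height two, and the remaining $k$ such columns form cycles. This produces $\ell!\sum_{n+k=\ell}h_k(Z^+)[t^n]$, with the matrix $(1-tZ^+)^{-1}$ on each of the two connections.

Finally fix $\gamma$ on the rows below the second. It exchanges the two cells in $r$ of the $n_2$ rows of length two. Give the weight $\sY_{jj'}$ to each of its row arrows going from column $j$ to column $j'$. There are $n_1-r$, $n_2-r$, $r$ and $r$ arrows of weights $y_1$, $y_2$, $\xi$ and $\eta$. To choose $\sigma$ on the first two columns is to arrange these labelled arrows, separated by column arrows, into a set of cycles and four paths $i^-\to w(i)^+$, for some $w\in\Sy_4$.

The exponential generating series for a path from column $j$ to column $j'$ is $\sum_{l\ge0}X^{l+1}(\sY^l)_{jj'}=\Phi_{jj'}$. That for a set of cycles is $\exp\sum_lp_l\tr\sY^l/l=\Delta^{-1}$. Hence we must extract the coefficient of $y_1^{n_1-r}y_2^{n_2-r}s^r$ in $\Delta^{-1}\sum_wV(w,\rho)$ and multiply it by
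\[
\binom{n_2}r(n_1-r)!\,(n_2-r)!\,r!^2=n_2!\,r!\,(n_1-r)!.
\]
Summing over $r$ gives $L^+$.
\end{proof}

\subsection{The Jack polynomial in terms of diagrams}

Define $N\times N$ matrices
\[
\Psi_{jj'}=\sum_{e,e'=1}^2\Phi_{je}\,z\,(\sM^{-1})_{ee'}\,z^T\Phi_{e'j'},\qquad\widetilde\Phi_{jj'}=\Phi_{jj'}-\Psi_{jj'}.
\]
Substituting the matrix $\sY$ for $y$ in the power series identity (\ref{A2}) gives
\begin{equation}\label{PhiZ}
\widetilde\Phi_{jj'}=\Phi_{jj'}(Z).
\end{equation}
For two families $F=(F_{jj'})$ and $G=(G_{jj'})$ of matrices, put
\[
Q(F,G)=\tr(F_{11}\cD G_{22}\cD)-\tr(F_{12}\cD G_{21}\cD).
\]
With $\varepsilon$ still an indeterminate, set
\[
W=\det\sM\cdot\det\bigl(\tr\widetilde\Phi_{jj'}\cD\bigr)_{j,j'},\qquad A=\det\sM\cdot Q(\widetilde\Phi,\widetilde\Phi).
\]

\begin{proposition}\label{jack}
One has
\[
m_1^{\lambda_1}J_{\bar\lambda}(Z)=m_1^{\lambda_1-2}\,\ell!\sum_{n+k=\ell}\alpha^ng_k(Z)\,[t^n]\,L\Bigl[\Delta\,(W+\alpha A)\big|_{\varepsilon=\varepsilon^-}\Bigr].
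\]
\end{proposition}
\begin{proof}
At $\varepsilon=\varepsilon^-$ we have $\cD=(1-tZ)^{-1}$. By (\ref{PhiZ}), the matrices $\cD$ and $\widetilde\Phi_{jj'}$ are then all functions of $Z$, so they commute and $Q(\widetilde\Phi,\widetilde\Phi)=\tr(\delta(Z)\cD^2)$. Replace $X$ by $Z$ in Lemma \ref{secondrow} and use (\ref{DeltaZ}).
\end{proof}

It remains to relate $W$ and $A$ to the diagrams. Call $w\in\Sy_4$ \emph{direct} if at least one of $w(3)$, $w(4)$ lies in $\{3,4\}$. Twenty permutations are direct, and the other four are those in the table of Example \ref{terms}. For a direct $w$, let $\tau_w$ be the unique permutation of $\{3,4\}$ which agrees with $w$ at each $i\in\{3,4\}$ such that $w(i)\in\{3,4\}$. Let $\rho_w$ be the other permutation of $\{3,4\}$.

\begin{lemma}\label{expand}
One has $W+A=V_+-V_-$ and
\[
A=\sum_{w\ \mathrm{direct}}\sgn(w)\,V(w,\rho_w)+\Omega^2,\qquad\text{where }\ \Omega=\br{a\cD d}-s\br{\delta\cD\delta}.
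\]
\end{lemma}
\begin{proof}
Put the vector $z$ at the nodes $1^\pm,2^\pm$, and a standard basis vector at each of the nodes $3^\pm,4^\pm$. Denote the vector at $i^\pm$ by $v_i^\pm$. Let $\Gamma$ be the $4\times4$ matrix with entries
\[
\Gamma_{ii'}=(v_i^-)^T\,\Phi_{\col(i),\col(i')}\,v_{i'}^+.
\]
Then $\sum_w\sgn(w)V(w,\rho)$ is the sum, over the choices of the four basis vectors, of
\[
\det\Gamma\cdot\prod_{i=3,4}(v_i^+)^T\cD\,v_{\rho(i)}^-.
\]
The upper left $2\times2$ block of $\Gamma$ is $\sM$. Taking the Schur complement of this block,
\begin{equation}\label{schur}
\det\Gamma=\det\sM\sum_\tau\sgn(\tau)\prod_{i=3,4}(v_i^-)^T\,\widetilde\Phi_{\col(i),\col(\tau(i))}\,v_{\tau(i)}^+,
\end{equation}
where $\tau$ runs over the permutations of $\{3,4\}$. After summing over the basis vectors, the terms with $\tau=\rho$ give $W$ and those with $\tau\ne\rho$ give $A$. This is the first assertion.

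The identity (\ref{schur}) remains true when the four entries of the lower right block of $\Gamma$ are replaced by independent variables. Compare the terms of positive degree in these variables. On the left they come from the direct permutations $w$, and the term of $w$ belongs to the summand $\tau=\tau_w$ on the right. The terms of degree zero on the right are obtained by replacing $\widetilde\Phi$ by $-\Psi$. Therefore
\[
A=\sum_{w\ \mathrm{direct}}\sgn(w)\,V(w,\rho_w)+\det\sM\cdot Q(\Psi,\Psi).
\]

To evaluate the last term, let $F$ and $G$ be power series in the single matrix $\sY$, with eigenvalues $F_\pm$ and $G_\pm$. Polarizing the determinant gives
\begin{equation}\label{polar}
F_{11}G_{22}+F_{22}G_{11}-F_{12}G_{21}-F_{21}G_{12}=F_+G_-+F_-G_+.
\end{equation}
For fixed $i,i'$, the $(i,i')$ entries of the four matrices $\Psi_{jj'}$ form the matrix $z_iz_{i'}\Phi(x_i)\sM^{-1}\Phi(x_{i'})$. This is a power series in $\sY$, whose eigenvalues are the $(i,i')$ entries of $\Psi_\pm=\phi_\pm zz^T\phi_\pm/\br{\phi_\pm}$. By (\ref{polar}) and the cyclicity of the trace,
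\[
Q(\Psi,\Psi)=\tr(\Psi_+\cD\Psi_-\cD)=\frac{\br{\phi_+\cD\phi_-}\br{\phi_-\cD\phi_+}}{\det\sM}.
\]
Since $\cD$ is symmetric, the two brackets in the numerator are equal. Applying (\ref{polar}) to $\Phi(x_i)$ and $\Phi(x_{i'})$ shows that their sum is $2\Omega$.
\end{proof}

\section{Comparison of the two expansions}

By Propositions \ref{count} and \ref{jack}, we want to prove $|W|+|A|\preceq V_++V_-$. If $A$ were a signed sum of some of the forty-eight diagrams, this would follow at once from $W+A=V_+-V_-$. Lemma \ref{expand} shows that the only obstacle is the term $\Omega^2$. Its cross term $-2s\br{a\cD d}\br{\delta\cD\delta}$ is not the value of a diagram.

\subsection{An exchange inequality}

For a diagonal matrix $F$, write $\widehat F=\br{FXD}$. By the definition of $\cD$,
\begin{equation}\label{split}
\br{F\cD G}=\br{FGD}+\varepsilon\,\widehat F\,\widehat G
\end{equation}
for diagonal $F$ and $G$.

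\begin{lemma}\label{exchange}
One has $\ \br{\delta D}\,\widehat\delta\ \preceq\ \br{a\delta D}\,\widehat d+\br\delta\,\br{adXD^2}$.
\end{lemma}
\begin{proof}
We work with two scalar variables $x$ and $x'$; a prime on a function means evaluation at $x'$. Let $\psi=(1-y_1x)^{-1}$, and now write $D=(1-tx)^{-1}$. We first show that
\begin{equation}\label{scalar}
x'\psi\psi'DD'\ \preceq\ x'\psi'^2DD'+x\,\psi\psi'D^2.
\end{equation}
Consider the coefficient of $y_1^et^nx^jx'^{\,e+n+1-j}$. On the left it is at most $\min(e,n)+1$, and it vanishes unless $0\le j\le e+n$. In the first term on the right it is $e+1$ for $0\le j\le n$. In the second it is $n+1$ for $n+1\le j\le e+n+1$. All other coefficients on the left are zero, so (\ref{scalar}) holds.

Multiply (\ref{scalar}) by $xx'dd'\succeq0$. We have $\delta=x\psi d$, and also $a\succeq x\psi$, because
\[
a=\frac{x\psi}{1-sx^2\psi\,(1-y_2x)^{-1}}.
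\]
It follows that
\[
(\delta D)\,(\delta'x'D')\ \preceq\ (d\,xD)\,(a'\delta'D')+(ad\,xD^2)\,\delta'.
\]
The linear map $x^ix'^j\mapsto m_im_j$ preserves $\preceq$ and sends this inequality to the stated one.
\end{proof}

\subsection{Bounds for $A$}

\begin{proposition}\label{bounds}
One has $-V_-\preceq A\preceq V_+$. Consequently $|W|+|A|\preceq V_++V_-$.
\end{proposition}
\begin{proof}
Let $S_+$ and $S_-$ be the sums of the $V(w,\rho_w)$ over the even and the odd direct permutations. Lemma \ref{expand} reads
\[
A=S_+-S_-+\Omega^2.
\]
The table in Example \ref{terms} lists diagrams which do not occur in $S_\pm$. It gives
\[
V_+\succeq S_++\br{a\cD d}^2+s^2\br{\delta\cD\delta}^2,\qquad V_-\succeq S_-+4C.
\]
Since $\Omega^2\preceq\br{a\cD d}^2+s^2\br{\delta\cD\delta}^2$, we get $A\preceq V_+$.

For the lower bound, note that $(1\,2\,3)$ and its inverse are even and fix $4$. They are direct with $\rho_w=(3\,4)$, and so $S_+\succeq2K$. Hence
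\[
A+V_-\succeq\Omega^2+2K+2C.
\]
By (\ref{split}) and the relation $ad-s\delta^2=\delta$,
\[
\Omega=\br{\delta D}+\varepsilon\,\widehat a\,\widehat d-s\varepsilon\,\widehat\delta^{\,2}.
\]
Keeping only the negative cross terms of the square,
\[
\Omega^2\succeq-2s\varepsilon\,\br{\delta D}\,\widehat\delta^{\,2}-2s\varepsilon^2\,\widehat a\,\widehat d\,\widehat\delta^{\,2}.
\]
Expanding both matrices $\cD$ in $C$ and in $K$, and dropping nonnegative terms,
\begin{align*}
C&\succeq s\varepsilon\,\br{a\delta D}\,\widehat d\,\widehat\delta+s\varepsilon^2\,\widehat a\,\widehat d\,\widehat\delta^{\,2},\\
K&\succeq s\varepsilon\,\br\delta\,\widehat\delta\,\br{adXD^2}.
\end{align*}
Adding these inequalities, we find
\[
\Omega^2+2K+2C\succeq2s\varepsilon\,\widehat\delta\,\Bigl(\br{a\delta D}\,\widehat d+\br\delta\br{adXD^2}-\br{\delta D}\,\widehat\delta\Bigr).
\]
The right side is $\succeq0$ by Lemma \ref{exchange}. Thus $A\succeq-V_-$.

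For real numbers $v_\pm\ge0$, the convex function $u\mapsto|u|+|v_+-v_--u|$ takes the value $v_++v_-$ at both ends of the interval $[-v_-,v_+]$. So it is at most $v_++v_-$ on this interval. Apply this to each coefficient of $A$, using $W=V_+-V_--A$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\lambda$ be a partition with $\lambda_3\le2$. There is a function $f:C_\lambda\times R_\lambda\to\{0,1,2,\dots\}$ such that
\[
J_\lambda=\sum_{\sigma\in C_\lambda}\sum_{\gamma\in R_\lambda}\sgn(\sigma)\,\alpha^{f(\sigma,\gamma)}\,p_{\sigma\gamma}.
\]
\end{theorem}
\begin{proof}
If $\lambda_2\le1$, then $\lambda$ is a hook and the result is Hanlon's \cite[Property 2]{Ha}. Suppose $\lambda_2\ge2$. By (\ref{eps}) and Proposition \ref{bounds},
\[
\Bigl|(W+\alpha A)\big|_{\varepsilon=\varepsilon^-}\Bigr|\ \preceq\ \bigl(|W|+|A|\bigr)\big|_{\varepsilon=\varepsilon^+}\ \preceq\ (V_++V_-)\big|_{\varepsilon=\varepsilon^+}.
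\]
We also have $|\Delta|\preceq\Delta^{-1}$ and $|L[F]|\preceq L^+[\,|F|\,]$, and (\ref{absZ}) gives $|\alpha^ng_k(Z)|\preceq h_k(Z^+)$. Comparing Propositions \ref{jack} and \ref{count} term by term, we obtain
\[
\bigl|m_1^{\lambda_1}J_{\bar\lambda}(Z)\bigr|\preceq\widehat U_\lambda.
\]
Proposition \ref{reduction} gives $|J_\lambda|\preceq U_\lambda$, and Lemma \ref{criterion} provides $f$.
\end{proof}

\begin{remark}\rm
The negative terms of $\Omega^2$ are divisible by $s\varepsilon$. They contribute only when $n_2\ge1$ and $\ell\ge1$, that is, when $\lambda$ contains $(3,3,2)$. Lemma \ref{exchange} is needed exactly for these terms. It trades cells of the first column against cells of the second row, and its two cases correspond to which of two paths receives most of them.
\end{remark}

\section{Conclusion}

We have proved Hanlon's conjecture for all partitions of rank at most two. The proof establishes the inequality $|J_\lambda|\preceq U_\lambda$, from which the function $f$ is obtained by an arbitrary matching within each cycle type. It would be interesting to find a rule which reads $f(\sigma,\gamma)$ directly from the pair $(\sigma,\gamma)$.

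The conjecture for diagrams containing a $3\times3$ square is not settled here. Lemma \ref{criterion} and Propositions \ref{addrow} and \ref{reduction} hold for every shape, and the restriction on the rank enters at two places. The first is Lemma \ref{columns}, which expresses the part of the diagram below the second row with weights that do not depend on $\sigma$. The second is the evaluation of $Q(\Psi,\Psi)$ as a square, which uses the fact that $\sY$ is a $2\times2$ matrix. Extending the method to rank three would require a substitute for each of them.

\appendix
\section{Rank one perturbations}

Let $\phi=X(1-yX)^{-1}$. The following identities hold as power series in $y$ or $t$:
\begin{align}
m_1\det(1-yZ)&=\det(1-yX)\,\br\phi,\label{A1}\\
Z(1-yZ)^{-1}&=\phi-\frac{\phi\,zz^T\phi}{\br\phi},\label{A2}\\
(1-tZ^\pm)^{-1}&=D\pm\frac{t}{m_1\mp t\br{X^2D}}\,(XDz)(XDz)^T.\label{A3}
\end{align}
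To check them, put $v=Xz$, so that $1-tZ^\pm=D^{-1}\mp(t/m_1)\,vv^T$. Formula (\ref{A3}) is then the Sherman--Morrison formula. Next, $m_1+y\br{X^2(1-yX)^{-1}}=\br\phi$. Together with $\det(F+cvv^T)=(1+c\,v^TF^{-1}v)\det F$, this gives (\ref{A1}). Finally, (\ref{A2}) follows from (\ref{A3}) at $t=y$ by subtracting the identity matrix and dividing by $y$.

\end{document}
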